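# Stability and Instability of Gradient-Augmented Hermite Schemes for Advection Equations in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study third-order semi-Lagrangian schemes on Cartesian grids that store only the value and the gradient of the solution at each node. The scheme based on Adini interpolation is shown to be similar to the arithmetic mean of three piecewise linear Lagrange–Galerkin steps. It follows that, for constant velocities, this scheme is stable for every time step in every dimension, and that the classical CIP scheme is stable under a CFL condition. On staggered grids, third-order convergence is established for arbitrary smooth velocity fields. In two dimensions we characterize the stable one-cell schemes. We also prove that both variants of the gradient-augmented level set method are exponentially unstable at arbitrarily small Courant numbers.

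**Mathematics subject classification:** 65M12, 65M25.

**Key words:** CIP scheme, gradient-augmented level set method, jet scheme, Adini element, Lagrange–Galerkin method, stability.

## 1. Introduction

Hermite semi-Lagrangian schemes for the advection equation

$$
\phi_t+v\cdot\nabla\phi=0\quad\text{in }\mathbb R^d\times(0,T],\qquad \phi(\cdot,0)=\phi_0, \tag{1.1}
$$

transport derivatives of the solution together with its values. They reach third order while reading a single grid cell, and they are used for multiphase flow [17] and interface tracking [10]. Their prototype is the cubic interpolated pseudo-particle (CIP) scheme of Takewaki, Nishiguchi and Yabe [13].

In one dimension the theory is well developed. Cubic Hermite interpolation acts as an orthogonal projection on second derivatives, which yields stability and error estimates [5, 7]; see also [2] for the Vlasov–Poisson system. The projection property survives in $d$ dimensions if all $2^d$ derivatives $\partial^\alpha\phi$, $\alpha\in\{0,1\}^d$, are stored. It underlies the Hermite methods of Goodrich, Hagstrom and Lorenz [5] and the jet schemes of Seibold, Rosales and Nave [11].

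Two well-known multidimensional schemes store only the $d+1$ quantities $\phi$ and $\nabla\phi$. The CIP scheme of Yabe et al. [16], often called type A, interpolates them by a polynomial of total degree three. The gradient-augmented level set (GALS) method of Nave, Rosales and Seibold [10] recovers the cross derivatives by central or by cell-based differences. In both cases the projection property is lost.

Both GALS variants were reported to work well in [10]. In the experiments of [11], a bicubic scheme with cell-based differences appeared stable, while its biquintic analogue did not. Recent work on nodal Hermite schemes on triangles [3] also assesses stability numerically. To our knowledge, it has remained open whether the schemes of [10, 16], or other third-order nodal schemes with the same data, are stable when $d\ge2$.

In this paper, we decide this question.

- The scheme based on the $d$-dimensional Adini interpolant [1, 15] is stable for all constant velocities and all time steps, with the explicit bound $12d$ (Theorem 4.1).
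- A class of schemes containing the CIP scheme is stable under a CFL condition in every dimension (Theorem 4.2). In two dimensions this class contains every stable one-cell scheme of the natural form (Theorem 6.1).
- On suitably staggered grids, these schemes converge with third order for every smooth velocity field (Theorem 5.4).
- Neither GALS variant is stable under any CFL condition (Corollary 6.2 and Theorem 6.3).

The main step is a change of unknowns that depends on the Courant numbers. It turns the Adini scheme into the mean of one unsplit and two dimensionally split Lagrange–Galerkin steps, each of which is a contraction. In one dimension this change of unknowns amounts to Huynh's equivalence [6] between van Leer's schemes III and V [14]. Comparison with Lagrange–Galerkin methods has been used for other semi-Lagrangian schemes [4], and averaging over the order of a splitting goes back to Strang [12]. The new ingredients are the three-term identity for $d\ge 2$ and the control of the change of unknowns, which is singular.

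We write $|\cdot|$ for the Euclidean norm and the induced matrix norm. The spaces $\mathcal P_3$ and $Q_3$ consist of the polynomials of total degree at most three and of degree at most three in each variable, respectively. Unless stated otherwise, $x\lesssim y$ means $x\le Cy$ with $C$ depending only on $d$ and the reconstruction.

Section 2 defines the schemes, and Section 3 compares them with Lagrange–Galerkin steps. Stability is proved in Section 4 and convergence in Section 5. Section 6 contains the classification and the instability results, and Section 7 lists some remaining questions.

## 2. The Gradient-Augmented Schemes

### 2.1. Preliminaries

Let $d\ge2$, let $h$ be the mesh size and $\tau$ the time step, and put $t_n=n\tau$. The node with index $j\in\mathbb Z^d$ carries a vector $U_j=(u_j,g_j)\in\mathbb C^{1+d}$ approximating $(\phi,h\nabla\phi)$. We set $\|U\|^2=h^d\sum_j|U_j|^2$.

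A *reconstruction* $R$ is a real linear map from the data at the vertices of $[0,1]^d$ to polynomials. Let $X(x)$ be the foot at time $t_n$ of the characteristic through a node $x$ at time $t_{n+1}$. Suppose that $X(x)$ has local coordinates $a\in[0,1]^d$ in a cell, and form $RU$ from the data of that cell. The new data at $x$ are

$$
u^+=(RU)(a),\qquad g^+=\nabla X(x)^{\top}\,\nabla(RU)(a). \tag{2.1}
$$

For constant $v$ we reflect the axes so that all $v_i\le0$. Then $a_i$ equals $|v_i|\tau/h$ modulo one, and we call $a$ the *Courant vector*. Up to an index shift, (2.1) maps the Fourier mode $e^{\mathrm ij\cdot\theta}U$ to $e^{\mathrm ij\cdot\theta}G_R(a,\theta)U$. The matrix $G_R$ is a polynomial in $a$ and $z_i=e^{\mathrm i\theta_i}$.

By Parseval's identity, $n$ steps have operator norm $\sup_\theta|G_R(a,\theta)^n|$. The scheme is *stable* at $a$ if this is bounded in $n$. It is *exponentially unstable* at $a$ if some $G_R(a,\theta)$ has an eigenvalue of modulus greater than one. The latter is an open condition on $a\in[0,1]^d$.

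### 2.2. The Adini scheme and the CIP scheme

Let $D_i$ be the forward difference in direction $i$. On Fourier modes it is multiplication by $z_i-1$, and we use the same letter for this number. Put

$$
p_i=g_i-D_iu,\qquad \rho_i=(2+D_i)g_i-2D_iu,\qquad \Delta_i(t)=p_i\,t(1-t)-\rho_i\,t^2(1-t).
$$

The cubic Hermite interpolant on an edge in direction $i$ is $u+tD_iu+\Delta_i(t)$. The *Adini reconstruction* is

$$
IU(x)=\prod_{k}(1+x_kD_k)\,u+\sum_{i}\prod_{k\ne i}(1+x_kD_k)\,\Delta_i(x_i), \tag{2.2}
$$

where all differences are evaluated at the origin.

Since $\Delta_i$ vanishes at $0$ and $1$, the polynomial $IU$ matches all vertex values and gradients. It lies in the Adini space [15], spanned by the multilinear polynomials and their products with $x_1^2,\dots,x_d^2$. This space has dimension $2^d(d+1)$ and contains $\mathcal P_3$. Hence $I$ is a bijection onto it and reproduces $\mathcal P_3$. No novelty is claimed for this interpolation. As far as we recall, its two-dimensional version also appears in the CIP literature under the name type B.

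**Definition 2.1.** A reconstruction is *admissible* if

$$
RU=IU+\sum_{|\alpha|\ge4}(D^\alpha u)\,x^\alpha A_\alpha
+\sum_{\substack{\alpha_i=0\\|\alpha|\ge2}}(D^\alpha p_i)\,x_ix^\alpha A'_{i,\alpha}
+\sum_{\substack{\alpha_i=0\\|\alpha|\ge1}}(D^\alpha\rho_i)\,x_i^2x^\alpha A''_{i,\alpha}. \tag{2.3}
$$

Here $\alpha\in\{0,1\}^d$, and the last two sums also run over $i$. Each of $A_\alpha,A'_{i,\alpha},A''_{i,\alpha}$ is a polynomial in the variables that occur in the monomial preceding it.

The data functionals in (2.3) are the coefficients of the terms of degree at least four in (2.2). Therefore an admissible reconstruction reproduces $\mathcal P_3$. It also matches the value and the gradient at the origin.

The choice $A=-1$, $A'=x_i-1$, $A''=1-x_i$ deletes these terms. What remains is the cubic that matches the gradients at the origin and its $d$ neighbours, and the values at all vertices with at most three nonzero coordinates. This is the CIP scheme [16].

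### 2.3. The GALS schemes

For $d=2$, the GALS method uses the Hermite interpolant in $Q_3$. The cross derivatives at the vertices are supplied in one of two ways [10, Section 2.3].

1. *Central differences.* The cross derivative is $\kappa D_1^0g_2+(1-\kappa)D_2^0g_1$, where $D_i^0$ is the centered difference. The formula in [10] has $\kappa=1$; we allow any $\kappa\in\mathbb R$. This rule reads neighbouring cells, but $G_R$ is defined as before.
2. *Cell-based differences.* On each edge, take the difference of the normal derivative along that edge. At a vertex, combine these four numbers with weight $3/4$ for the two adjacent edges and weight $-1/4$ for the other two.

Both rules reproduce $\mathcal P_3$.

## 3. Comparison with Lagrange–Galerkin Steps

### 3.1. A change of unknowns

For each direction, with the index $i$ suppressed, let

$$
\begin{gathered}
b=a(1-a),\quad m=1-2a,\quad L=1+aD,\quad M=m-aD,\quad \beta=\sqrt3\,bD,\\
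N=1-6b+(3a^2-2a)D,\qquad S=1-6b+\sigma(a)D,\qquad \sigma(a)=a^3-3a(1-a)^2 .
\end{gathered}
$$

Direct expansion gives

$$
mL-M=2bD,\qquad mL-6bM-mN=3bD,\qquad N-bmD=S. \tag{3.1}
$$

Moreover $M=(1-a)-az$ and $|M|^2=m^2+b|D|^2$. Since $m^2+4b=1$ and $|D|\le2$, we have

$$
\max\{|m|,|D|/2\}\le|M|\le1. \tag{3.2}
$$

Write $\Lambda=\prod_lL_l$, $\Lambda_i=\prod_{l\ne i}L_l$ and $\Lambda_{ik}=\prod_{l\ne i,k}L_l$. We call $\theta$ *regular* if all $D_i\neq0$. For regular $\theta$, define $\Phi(u,g)=(u,s)$ by

$$
\sqrt3\,s_i=m_iu-\frac{M_i}{D_i}g_i,\qquad\text{that is,}\qquad g_i=\frac{D_i}{M_i}\big(m_iu-\sqrt3\,s_i\big). \tag{3.3}
$$

For $\gamma\in\mathbb R$ and every $\theta$, let $K_\gamma$ be the matrix of the map

$$
u^+=\Lambda u-\sum_k\Lambda_k\beta_ks_k,\qquad
s_i^+=\Lambda_i(\beta_iu+S_is_i)-\gamma\sum_{k\ne i}\Lambda_{ik}\beta_i\beta_ks_k. \tag{3.4}
$$

**Lemma 3.1 (Adini scheme in the new unknowns).** *For regular $\theta$, we have $\Phi G_I\Phi^{-1}=K_{2/3}$.*

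*Proof.* The definition of $\Delta_i$ gives

$$
\Delta_i(a_i)=b_i(M_ig_i-m_iD_iu)=-\beta_is_i,\qquad \Delta_i'(a_i)=N_ig_i-(1-6b_i)D_iu .
$$

Evaluating (2.2) at $a$ yields the formula for $u^+$ in (3.4). Evaluating its gradient yields

$$
g_i^+=\Lambda_i(6b_iD_iu+N_ig_i)-D_i\sum_{k\ne i}\Lambda_{ik}\beta_ks_k. \tag{3.5}
$$

Insert both formulas into (3.3) and eliminate $g_i$. This gives

$$
\begin{aligned}
\sqrt3\,s_i^+={}&\Lambda_i\Big[(m_iL_i-6b_iM_i-m_iN_i)u+\sqrt3\,(N_i-b_im_iD_i)s_i\Big]\\
&-(m_iL_i-M_i)\sum_{k\ne i}\Lambda_{ik}\beta_ks_k .
\end{aligned}
$$

By (3.1), this is (3.4) with $\gamma=2/3$. $\blacksquare$

### 3.2. The mean of three contractions

Let $\ell(t)=\sqrt3(2t-1)$. With $Y=(u,s)$ we associate the affine function $P=u+\sum_ks_k\ell(x_k)$, whose norm in $L^2([0,1]^d)$ is $|Y|$. Extend it to a piecewise affine function $F$ by

$$
F(x+j)=e^{\mathrm ij\cdot\theta}P(x),\qquad x\in[0,1)^d,\ j\in\mathbb Z^d .
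$$

The *Lagrange–Galerkin step* maps $P$ to the $L^2([0,1]^d)$-projection of $F(\cdot+a)$ onto affine functions. It is a contraction, because $|F|$ is periodic. Let $K^{(i)}$ be the matrix of this step when all components of $a$ except $a_i$ are replaced by zero.

**Lemma 3.2 (three-term identity).** *The matrix of the Lagrange–Galerkin step is $K_1$, and*

$$
K_{2/3}=\tfrac13\Big(K_1+K^{(1)}K^{(2)}\cdots K^{(d)}+K^{(d)}\cdots K^{(2)}K^{(1)}\Big). \tag{3.6}
$$

*Consequently, with $\delta(Y)^2:=|Y|^2-|K_1Y|^2\ge 0$,*

$$
|K_{2/3}Y|^2\le|Y|^2-\tfrac13\delta(Y)^2 . \tag{3.7}
$$

*Proof.* In one dimension, integrate separately over $(0,1-a)$ and $(1-a,1)$. In the basis $1,\ell$, the step has the matrix

$$
\begin{pmatrix}1-a+az&\sqrt3\,b(1-z)\\ \sqrt3\,b(z-1)&\sigma(1-a)+z\sigma(a)\end{pmatrix}
=\begin{pmatrix}L&-\beta\\ \beta&S\end{pmatrix},
$$

where we used $\sigma(a)+\sigma(1-a)=1-6b$. In $d$ dimensions every entry is a product of $d$ such one-dimensional entries. This gives (3.4) with $\gamma=1$.

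In particular, $K^{(i)}$ acts by the above matrix on $(u,s_i)$ and multiplies every other $s_k$ by $L_i$. Consider a product in which each $K^{(i)}$ occurs once. Its first row, first column and diagonal agree with those of $K_1$.

For $k\neq i$, the component $s_k$ can reach $s_i$ only through $u$. The corresponding entry is therefore $-\Lambda_{ik}\beta_i\beta_k$ if $K^{(k)}$ acts before $K^{(i)}$, and zero otherwise. Exactly one of the two products in (3.6) has this order, which proves (3.6).

All three terms are contractions, so (3.7) follows from the convexity of $|\cdot|^2$. $\blacksquare$

The quantity $\delta(Y)$ controls the jumps of $F$. Put $J_i=D_iu-\sqrt3(1+z_i)s_i$.

**Lemma 3.3 (size of the projection error).**

1. *If $a\in(0,1)^d$ and $\theta\notin2\pi\mathbb Z^d$, then $|K_1|<1$.*
2. *If $a\in[0,\frac12]^d$, then for every $i$,*
$$
a_i\Big(|J_i|^2+\sum_{k\ne i}|D_is_k|^2\Big)\lesssim\delta(Y)^2 .
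$$

*Proof.* There is an affine function $q$ with $\|F-q\|_{L^2(a+[0,1]^d)}=\delta(Y)$. On the cube adjacent to $[0,1]^d$ in the positive direction $i$, we have $F=P+f_i$, where

$$
f_i=J_i+D_i\sum_{k\ne i}s_k\ell(x_k)+2\sqrt3\,D_is_i(x_i-1).
$$

Under the assumptions of part 1, $\delta(Y)=0$ forces $P=q=P+f_i$ for every $i$. Choosing $i$ with $D_i\ne0$ gives $s=0$, and then $u=0$. This proves part 1.

For part 2, the cube $a+[0,1]^d$ contains $[\frac12,1]^d$, where $F=P$. By equivalence of norms on affine functions, $|P-q|\lesssim\delta(Y)$ on $[0,2]^d$. The same cube contains the slab

$$
\{x:\ 1\le x_i\le1+a_i,\ \tfrac12\le x_k\le1\text{ for }k\ne i\}.
$$

On this slab $f_i=(F-q)-(P-q)$, so its $L^2$ norm there is $\lesssim\delta(Y)$.

Every affine function of one variable satisfies $\int_0^a|f|^2\ge\frac a4|f(0)|^2$. Apply this in the variable $x_i-1$, and use equivalence of norms in the remaining variables. $\blacksquare$

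### 3.3. Return to the nodal unknowns

The norm of $\Phi$ is unbounded as some $D_i$ tends to zero, so (3.7) does not yet give stability. The next lemma removes this difficulty. Let $e_i$ be the unit vector of the component $s_i$, or of $g_i$.

**Lemma 3.4 (transfer of stability).** *Let $\theta$ be regular, and suppose that $K=\Phi G\Phi^{-1}$ satisfies $|K|\le1$. Write $Ke_i=\mu_ie_i+y_i$ with $y_i\perp e_i$. Suppose that, for some $C_0\ge4$,*

$$
|y_i|\le C_0|D_i|(1-|\mu_i|)\quad\text{whenever }|D_i|\le\tfrac12 . \tag{3.8}
$$

*Then $|G^n|\le3C_0d$ for all $n\ge 0$.*

*Proof.* We first claim that

$$
|K^ne_i-\mu_i^ne_i|\le C_0|D_i|. \tag{3.9}
$$

If $|D_i|>\frac12$, the left side is at most $2$. Otherwise the claim follows from (3.8) and the identity

$$
K^ne_i-\mu_i^ne_i=\sum_{r=0}^{n-1}\mu_i^rK^{n-1-r}y_i .
$$

For $U=(u,g)$ we have

$$
\Phi U=u\Big(1,\frac{m_1}{\sqrt3},\dots,\frac{m_d}{\sqrt3}\Big)-\sum_i\frac{M_ig_i}{\sqrt3\,D_i}\,e_i .
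$$

By (3.9) and $|M_i|\le1$,

$$
K^n\Phi U=W-\sum_i\mu_i^n\frac{M_ig_i}{\sqrt3\,D_i}\,e_i,\qquad
|W|\le\Big(1+\frac d3+\frac{C_0^2d}3\Big)^{1/2}|U|\le C_0\Big(\frac{5d}{12}\Big)^{1/2}|U| .
$$

Applying $\Phi^{-1}$ cancels the singular factors exactly:

$$
G^nU=\Phi^{-1}W+\sum_i\mu_i^ng_ie_i .
$$

By (3.2) and (3.3), $|g_i|^2\le16(|u|^2+|s_i|^2)$, so $|\Phi^{-1}|^2\le1+16d\le17d$. Thus $|G^n|\le\sqrt{85/12}\,C_0d+1\le3C_0d$. $\blacksquare$

## 4. Stability for Constant Velocities

### 4.1. The Adini scheme

**Theorem 4.1 (unconditional stability).** *For all $a\in[0,1]^d$, $\theta\in\mathbb R^d$ and $n\ge0$,*

$$
|G_I(a,\theta)^n|\le12d .
$$

*Proof.* By continuity we may assume that $\theta$ is regular. By Lemmas 3.1 and 3.2, it suffices to check (3.8) for $K_{2/3}$ with $C_0=4$.

From (3.4), $\mu_i=\Lambda_iS_i$, and the components of $y_i$ are $-\beta_i\Lambda_i$ and $-\frac23\beta_i\Lambda_{ik}\beta_k$ for $k\neq i$. The numbers $\Lambda_i$ and $\Lambda_{ik}\beta_k$ form the first column of $K_1$ with $a_i$ replaced by zero. That column has norm at most one, so $|y_i|\le\sqrt3\,b_i|D_i|$.

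Next, suppress the index and write

$$
S=1-6b+\sigma(a)D=z(1-6b)-\sigma(1-a)D .
$$

We have $|\sigma(a)|\le3b$ for $a\le\frac12$, and $|\sigma(1-a)|\le3b$ for $a\ge\frac12$. Since $b\le\frac14$, it follows for $|D|\le\frac12$ that

$$
|S|\le|1-6b|+\tfrac32b\le1-\tfrac12b .
$$

Hence $1-|\mu_i|\ge b_i/2$, and $|y_i|\le2\sqrt3\,|D_i|(1-|\mu_i|)$. $\blacksquare$

### 4.2. The CIP scheme and other admissible schemes

**Theorem 4.2 (stability under a CFL condition).** *For every admissible reconstruction $R$, and in particular for the CIP scheme, there is $\varepsilon_0>0$ such that*

$$
|G_R(a,\theta)^n|\lesssim1\qquad\text{for all }a\in[0,\varepsilon_0]^d,\ \theta\in\mathbb R^d,\ n\ge0 .
$$

*Moreover, for these $a$ and regular $\theta$,*

$$
|\Phi G_R\Phi^{-1}Y|^2\le|Y|^2-\tfrac16\delta(Y)^2 . \tag{4.1}
$$

*Proof.* Let $\theta$ be regular and let $\varepsilon=\max_ia_i\le\frac14$, so that $|M_i|\ge\frac12$. Fix $Y=(u,s)$ and put

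$$
(u^+,s^+)=K_{2/3}Y,\qquad Z=\Phi G_R\Phi^{-1}-K_{2/3},\qquad r_k=a_k|D_k|\le\tfrac12,\qquad \eta=\sqrt\varepsilon\,\delta(Y).
$$

For the data $\Phi^{-1}Y$, formula (3.3) gives

$$
p_i=D_i\pi_i,\qquad \pi_i=\frac{a_iD_iu-\sqrt3\,s_i}{M_i},\qquad \rho_i=\frac{D_iJ_i}{M_i}.
$$

*Step 1: quantities controlled by $\eta$.* We claim that, for $i\ne k$,

$$
a_i|J_i|+r_k|s_i|+r_ir_k|u|+r_k|\pi_i|\lesssim\eta,\qquad r_k|s_i^+|+r_ir_k|u^+|\lesssim\eta. \tag{4.2}
$$

The first two terms are bounded by Lemma 3.3. The third is then bounded using $D_iu=J_i+\sqrt3(1+z_i)s_i$, and the fourth using the formula for $\pi_i$. By (3.4),

$$
|u^+|\lesssim|u|+\sum_lr_l|s_l|,\qquad |s_i^+|\lesssim|s_i|+r_i|u|+r_i\sum_{l\ne i}|s_l| .
$$

The second inequality of (4.2) follows, since every index $l$ differs from $i$ or from $k$.

*Step 2: estimate of $Z$.* Let $w$ be one of the terms added to $IU$ in (2.3), and let $\mathcal I$ be the set of indices in its monomial. The contribution of $w$ to $ZY$ has the components

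$$
w(a)\qquad\text{and}\qquad \tfrac1{\sqrt3}\big(m_lw(a)-M_l\,\partial_lw(a)/D_l\big),\quad 1\le l\le d.
$$

For $l\notin\mathcal I$ we have $\partial_lw=0$. Furthermore,

$$
|w(a)|\lesssim V\prod_{k\in\mathcal I}r_k,\qquad
\Big|\frac{\partial_lw(a)}{D_l}\Big|\lesssim V\prod_{k\in\mathcal I\setminus\{l\}}r_k\quad(l\in\mathcal I).
$$

Here $V=|u|$, $|\pi_i|$ or $a_i|J_i|$ for the three sums in (2.3), and $\mathcal I$ has at least $4$, $3$ or $2$ elements, respectively.

By (4.2), $V$ becomes $\lesssim\eta$ after multiplication by two, one or none of the factors $r_k$, respectively. In the second case we choose $k\ne i$. At least two factors then remain in the first product, and at least one remains in the second. Therefore

$$
|(ZY)_0|\lesssim\eta\sum_{i\ne k}r_ir_k,\qquad |(ZY)_l|\lesssim\eta\sum_{k\ne l}r_k\quad(1\le l\le d).
$$

Together with the second inequality of (4.2), this gives

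$$
|\langle ZY,K_{2/3}Y\rangle|+|ZY|^2\lesssim\eta^2=\varepsilon\,\delta(Y)^2 .
$$

In view of (3.7), inequality (4.1) holds when $\varepsilon$ is sufficiently small.

*Step 3: verification of (3.8).* Take $Y=e_i$ with $|D_i|\le\frac12$. Then $|J_i|=\sqrt3\,|1+z_i|\ge1$, so (4.1) and Lemma 3.3 give $1-|\mu_i|\gtrsim a_i$.

For this $Y$, the quantities $u$, $p_k$ and $\rho_k$ vanish for $k\neq i$, and $|p_i|+|\rho_i|\lesssim|D_i|$. Thus every nonzero term $w$ contains the factor $x_i$, and

$$
|w(a)|+|\partial_lw(a)/D_l|\lesssim a_i|D_i|\qquad(l\ne i).
$$

The off-diagonal part of $K_{2/3}e_i$ satisfies the same bound. Hence $|y_i|\lesssim a_i|D_i|$, and Lemma 3.4 applies. Continuity in $\theta$ completes the proof. $\blacksquare$

**Remark 4.3.** The CIP scheme does need a restriction on $a$. Let $d=2$ and $a=(a_1,1)$. Then $u^+$ and $g_1^+$ do not depend on $g_2$, and the diagonal entry for $g_2$ is $z_2-a_1D_1$. At $z=(-1,1)$ this eigenvalue equals $1+2a_1$.

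## 5. Convergence Analysis and Error Estimates

Let $R$ be admissible and $f\in C^4([0,1]^d)$, and let $Rf$ be the reconstruction from the vertex data of $f$. Since $R$ reproduces cubics, Taylor's theorem gives $\|Rf-f\|_{C^2}\lesssim|f|_{4,\infty}$. The error and its gradient vanish at the origin, so

$$
|(Rf-f)(a)|+|\nabla(Rf-f)(a)|\lesssim|a|\,|f|_{4,\infty}. \tag{5.1}
$$

We denote by $\widetilde U^n$ the exact nodal data $(\phi,h\nabla\phi)$ at time $t_n$, and we start from $U^0=\widetilde U^0$.

### 5.1. Constant velocities

**Theorem 5.1 (maximum norm error).** *Let $v$ be constant, and let $\phi_0(x)=\int e^{\mathrm i\xi\cdot x}\,d\mu(\xi)$ for a finite complex measure $\mu$ with finite fourth moment. Use the Adini scheme with any $\tau$, or an admissible scheme with $\tau\max_i|v_i|\le\varepsilon_0h$. Then*

$$
\sup_j|U_j^n-\widetilde U_j^n|\lesssim t_n\min\Big\{|v|h^3,\frac{h^4}{\tau}\Big\}\int|\xi|^4\,d|\mu|(\xi).
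$$

*Proof.* For $\phi_0=e^{\mathrm i\xi\cdot x}$, the local error of each step is a Fourier mode with $\theta=h\xi$. By (5.1), its amplitude is

$$
\lesssim|a|\,|h\xi|^4\lesssim\min\{|v|\tau/h,\,1\}\,|h\xi|^4 .
$$

Sum the $n$ local errors using Theorem 4.1 or Theorem 4.2, and integrate with respect to $|\mu|$. $\blacksquare$

### 5.2. Variable velocities

Let $v$ be smooth and bounded with bounded derivatives, let $\phi_0\in C_c^4(\mathbb R^d)$, and let $\tau=\lambda h$ with $\lambda>0$ fixed. At time $t_n$ we use the nodes $h(j+n\omega)$, where $\omega\in\mathbb R^d$ is fixed. Put $\mathcal O=(0,1)^d$ for the Adini scheme and $\mathcal O=(0,\varepsilon_0)^d$ for the other admissible schemes. We assume that

$$
a(x,t):=\omega-\lambda v(x,t)\ \text{ takes its values in a compact set }\mathcal K\subset\mathcal O. \tag{5.2}
$$

Consider the Adini scheme with $\omega=(\frac12,\dots,\frac12)$, which gives the staggered grids of Hermite methods [5]. Then (5.2) is just the CFL condition

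$$
\lambda\max_i\|v_i\|_\infty<\tfrac12 .
$$

Thus **every** such velocity field is allowed, including fields with zeros and sign changes. Integer vectors $\omega$ give fixed grids.

In (2.1) we allow an approximate foot $X_h$ with $|X_h-X|+h|\nabla X_h-\nabla X|\le Ch^4$. A third-order Runge–Kutta step has this accuracy. In this subsection, constants may also depend on $v,\phi_0,T,\lambda$ and $\omega$. We follow the symmetrizer method of Kreiss [8] and of Lax and Nirenberg [9].

**Lemma 5.2 (smooth symmetrizer).** *There is a smooth Hermitian matrix $H(a,\theta)$, periodic in $\theta$, and a constant $c>0$ such that $H\ge c$ and $G_R^*HG_R\le H$ on $\mathcal K\times\mathbb R^d$.*

*Proof.* Both inequalities are preserved by convex combinations. By compactness and a partition of unity, it suffices to construct $H$ near each point $(a,\theta)$.

Suppose first that $\theta\notin2\pi\mathbb Z^d$. For regular $\theta$, (3.7) or (4.1) bounds the square of the spectral radius of $G_R$ by $1-\frac16(1-|K_1|^2)$. By continuity this bound holds for all $\theta$, and by Lemma 3.3 it is less than one. Hence some constant $H>0$ satisfies $G_R^*HG_R<H$ at the point, and therefore near it.

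At $\theta=0$ the reconstruction is $u+\sum_ig_i\psi(x_i)$, where

$$
\psi(t)=t(1-t)(1-2t). \tag{5.3}
$$

Thus $G_R(a,0)$ is triangular. It has the simple eigenvalue $1$, and its other eigenvalues are $\psi'(a_i)=1-6b_i\in[-\frac12,1)$. Near this point there is consequently a smooth invertible matrix $B$ with

$$
BG_RB^{-1}=\operatorname{diag}(\zeta,G'),\qquad|G'|<1 .
$$

Theorems 4.1 and 4.2 give $|\zeta|\le1$. Take $H=B^*B$. $\blacksquare$

Let $p(y,\theta)=\sum_{\nu\in\mathbb Z^d}p_\nu(y)e^{\mathrm i\nu\cdot\theta}$ be a smooth matrix function, bounded with all its derivatives. Define

$$
(\operatorname{Op}(p)U)_j=\sum_\nu p_\nu(hj)U_{j+\nu}.
$$

The next lemma is classical [9], and we include a short proof. The $O(h)$ terms are understood in operator norm.

**Lemma 5.3 (discrete calculus).** *The operator $\operatorname{Op}(p)$ is bounded uniformly in $h$, and*

$$
\operatorname{Op}(p)\operatorname{Op}(q)=\operatorname{Op}(pq)+O(h),\qquad\operatorname{Op}(p)^*=\operatorname{Op}(p^*)+O(h).
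$$

*If $p$ is Hermitian and nonnegative, then $\operatorname{Re}(\operatorname{Op}(p)U,U)\ge-Ch\|U\|^2$.*

*Proof.* The norms $\|p_\nu\|_{C^2}$ decay faster than any power of $|\nu|$. The first three statements follow because replacing $hj$ by $hj\pm h\nu$ changes a coefficient by at most $h|\nu|$ times its $C^1$ norm.

For the last statement, let $\chi_y(x)=(\pi h)^{-d/4}e^{-|x-y|^2/(2h)}$. Each frozen operator $\operatorname{Op}(p(y,\cdot))$ is nonnegative by Parseval's identity. Hence so is $\int\chi_y\operatorname{Op}(p(y,\cdot))\chi_y\,dy$. The coefficients of this operator are

$$
e^{-h|\nu|^2/4}(\pi h)^{-d/2}\int e^{-|y-x-h\nu/2|^2/h}p_\nu(y)\,dy
=p_\nu(x)+O\big(h(1+|\nu|)^2\|p_\nu\|_{C^2}\big),
$$

by Taylor's theorem. It therefore differs from $\operatorname{Op}(p)$ by $O(h)$. $\blacksquare$

**Theorem 5.4 (third-order convergence).** *Assume (5.2), and let $\mathcal S_n$ be the step from $t_n$ to $t_{n+1}$. For sufficiently small $h$ and $0\le t_k<t_n\le T$,*

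$$
\|\mathcal S_{n-1}\cdots\mathcal S_k\|\le C,\qquad\|U^n-\widetilde U^n\|\le Ch^3 .
$$

*Proof.* Put $a^n(y)=a(y+nh\omega,t_n)$. The foot of the node $h(j+(n+1)\omega)$ lies in the cell with lower corner $h(j+n\omega)$. Its local coordinates are $a^n(hj)+O(h)$. Since $\nabla X_h$ differs from the identity by $O(h)$,

$$
\mathcal S_n=\operatorname{Op}(G_R(a^n,\cdot))+O(h).
$$

Define

$$
E_n(U)=\operatorname{Re}\big(\operatorname{Op}(H(a^n,\cdot))U,U\big).
$$

Lemma 5.3, applied to $H-c$, shows that $E_n(U)$ is uniformly equivalent to $\|U\|^2$ for small $h$. Since $a^{n+1}-a^n=O(h)$, Lemmas 5.2 and 5.3 give

$$
E_n(U)-E_{n+1}(\mathcal S_nU)=\operatorname{Re}\big(\operatorname{Op}((H-G_R^*HG_R)(a^n,\cdot))U,U\big)+O(h)\|U\|^2\ge-Ch\|U\|^2 .
$$

Thus $E_{n+1}(\mathcal S_nU)\le(1+Ch)E_n(U)$, which proves stability.

By (5.1) and the accuracy of $X_h$, the local error $\widetilde U^{n+1}-\mathcal S_n\widetilde U^n$ is $O(h^4)$ at each node. It is supported in a fixed bounded set, so its norm is also $O(h^4)$. Summing over at most $T/(\lambda h)$ steps proves the error estimate. $\blacksquare$

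## 6. Classification and Unstable Schemes

Throughout this section $d=2$.

### 6.1. One-cell schemes

**Theorem 6.1 (classification).** *Let $R$ reproduce $\mathcal P_3$ and agree with cubic Hermite interpolation on the two edges through the origin. Then*

$$
RU=IU+(D_2\rho_1)B_1+(D_1\rho_2)B_2, \tag{6.1}
$$

*where $B_1,B_2$ are real polynomials divisible by $x_1x_2$. Moreover, the following statements hold.*

1. *If $\partial_1B_1(0,a_2)\ne0$, the scheme is exponentially unstable at all Courant vectors near $(0,a_2)$. The same holds with the indices exchanged.*
2. *The scheme is stable at all sufficiently small Courant vectors if and only if $R$ is admissible.*
3. *If $R$ takes values in $Q_3$ and matches all twelve vertex data, then it is stable at every $a\in[0,1]^2$ if and only if $R=I$.*

*Proof.* The Adini space is the direct sum of $\mathcal P_3$ and the span of $x_1^2(x_1-1)x_2$ and $x_1x_2^2(x_2-1)$. The coefficients of these two functions in $IU$ are $D_2\rho_1$ and $D_1\rho_2$. The map $R-I$ vanishes when both coefficients vanish, which gives (6.1). Since $R=I$ on the two edges, $B_1$ and $B_2$ vanish there.

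*Part 1.* At $a=(0,a_2)$, the components $u^+$ and $g_2^+$ are computed on the edge $x_1=0$ and do not depend on $g_1$. The diagonal entry for $g_1$ is therefore an eigenvalue. By (3.5) and (6.1), it equals

$$
1-\tilde a+\tilde az_2,\qquad\tilde a=a_2+(1+z_1)\,\partial_1B_1(0,a_2). \tag{6.2}
$$

For $z_1=\mathrm i$, the number $\tilde a$ is not real. The maximum modulus of (6.2) over $z_2$ is then $|1-\tilde a|+|\tilde a|>1$. Continuity of eigenvalues gives the claim.

*Part 2.* By part 1, stability at all small $a$ forces the polynomials $\partial_1B_1(0,\cdot)$ and $\partial_2B_2(\cdot,0)$ to vanish identically. This means that $x_1^2x_2$ divides $B_1$ and $x_1x_2^2$ divides $B_2$, which is admissibility. The converse is Theorem 4.2.

*Part 3.* Here $B_1$ and $B_2$ belong to $Q_3$ and vanish on all four edges. At $a=(1,a_2)$, the argument of part 1 gives the eigenvalue

$$
z_1(1-\tilde a+\tilde az_2),\qquad \tilde a=a_2+(1+\bar z_1)\,\partial_1B_1(1,a_2).
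$$

Stability at every $a$ thus forces $\partial_1B_1=0$ on both $x_1=0$ and $x_1=1$. As $B_1$ is cubic in $x_1$, it vanishes, and likewise $B_2=0$. The converse is Theorem 4.1. $\blacksquare$

**Corollary 6.2 (cell-based GALS).** *For every $a_2\in(0,1)\setminus\{\frac12\}$, the cell-based GALS scheme is exponentially unstable at all Courant vectors near $(0,a_2)$.*

*Proof.* The scheme satisfies the hypotheses of Theorem 6.1, and $B_1=Rf-f$ for $f=x_1^2(x_1-1)x_2$. The exact cross derivative of $f$ is $0$ on $x_1=0$ and $1$ on $x_1=1$.

Three of the four edge differences vanish, and the one on $x_1=1$ equals $1$. The computed cross derivatives are therefore $-\frac14$ on $x_1=0$ and $\frac34$ on $x_1=1$. The error is $-\frac14$ at every vertex. With $\psi$ from (5.3), it follows that

$$
B_1=-\tfrac14\psi(x_1)\psi(x_2),\qquad\partial_1B_1(0,a_2)=-\tfrac14\psi(a_2)\ne0 .
$$

Part 1 of Theorem 6.1 applies. $\blacksquare$

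The growth is slow. For $a=(0,0.2)$ and $z_1=\mathrm i$, formula (6.2) gives $\tilde a=0.176-0.024\,\mathrm i$ and a factor of about $1.002$ per step. This may explain why it was not seen in benchmark computations.

### 6.2. Central differences

**Theorem 6.3 (central GALS).** *Let $\kappa\in\mathbb R$ and $a\in(0,1)^2$. The central GALS scheme is exponentially unstable at $a$ if the quartic form*

$$
\begin{aligned}
\Gamma(\theta)={}&b_1(1-b_1)\theta_1^4+b_2(1-b_2)\theta_2^4\\
&-2m_1m_2(b_1+b_2-6b_1b_2)\big(\kappa\theta_1^3\theta_2+(1-\kappa)\theta_1\theta_2^3\big)
\end{aligned}
$$

*takes a negative value. For every $\kappa$, this happens when $0<a_1=a_2\le\frac1{10}$. For $\kappa\neq0$, it also happens for every $a_2\ne\frac12$ and all sufficiently small $a_1>0$.*

*Proof.* At $\theta=0$ the reconstruction is again $u+\sum_ig_i\psi(x_i)$. Hence $G_R(a,0)$ has the simple eigenvalue $1$, with left eigenvector $(1,m_1/6,m_2/6)$. Let $\zeta(\theta)$ be the smooth continuation of this eigenvalue.

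Put $f=e^{\mathrm i\theta\cdot x}$ and $\mathcal E=Rf-f=O(|\theta|^4)$. Then

$$
G_R\begin{pmatrix}1\\ \mathrm i\theta\end{pmatrix}=e^{\mathrm ia\cdot\theta}\begin{pmatrix}1\\ \mathrm i\theta\end{pmatrix}+\begin{pmatrix}\mathcal E(a)\\ \nabla\mathcal E(a)\end{pmatrix}.
$$

Multiplication by the left eigenvector of $\zeta(\theta)$ gives

$$
\zeta(\theta)=e^{\mathrm ia\cdot\theta}+\mathcal E(a)+\sum_{i=1}^2\frac{m_i}6\,\partial_i\mathcal E(a)+O(|\theta|^5). \tag{6.3}
$$

We next compute $\mathcal E$ from the errors on quartic monomials. The error is $-x_i^2(1-x_i)^2$ for $x_i^4$, and it is zero for $x_1^2x_2^2$. For $x_1^3x_2$ and $x_1x_2^3$, the cross derivative has the error $\kappa$ and $1-\kappa$, respectively, at every vertex. Therefore

$$
\mathcal E=-\frac1{24}\sum_{i=1}^2\theta_i^4x_i^2(1-x_i)^2
+\frac16\big(\kappa\theta_1^3\theta_2+(1-\kappa)\theta_1\theta_2^3\big)\psi(x_1)\psi(x_2)+O(|\theta|^5).
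$$

Insert this into (6.3), and use $\psi(a_i)=b_im_i$, $\psi'(a_i)=1-6b_i$ and $m_i^2=1-4b_i$. We obtain

$$
|\zeta(\theta)|=1-\tfrac1{72}\Gamma(\theta)+O(|\theta|^5),
$$

which proves the first assertion.

If $a_1=a_2$, then $\Gamma(1,1)=-2b(1-13b+24b^2)$ with $b=b_1=b_2$. This is negative for $0<b\le0.09$, and hence for $0<a_1\le\frac1{10}$.

Finally, at $a_1=0$ the form $\Gamma(\theta_1,1)$ is a cubic in $\theta_1$ with leading coefficient $-2\kappa m_2b_2$. If this coefficient is nonzero, the cubic takes a negative value, which persists for small $a_1>0$. $\blacksquare$

Both instabilities also occur for the three-dimensional GALS schemes of [10]. These reduce to the two-dimensional schemes on data that are independent of $x_3$ and have $g_3=0$.

## 7. Concluding Remarks

Values and gradients suffice for a stable third-order nodal advection scheme in every dimension, but stability depends on how the cross derivatives are recovered. The Adini scheme is unconditionally stable for constant velocities, and the CIP scheme is stable for small Courant numbers. Both GALS variants are unstable. Replacing the cell-based GALS interpolant by the Adini interpolant removes the instability without changing the unknowns, the stencil or the order.

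Three questions are not settled here. We have not determined the sharp CFL region of the CIP scheme. Theorem 5.4 covers arbitrary smooth velocities on staggered grids, but on a fixed grid it excludes velocity components that vanish. Finally, we do not know whether (3.6) has an analogue for schemes that store all derivatives up to a total order greater than one.
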